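\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Pb}{Pb}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pic}{pic}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}
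\DeclareMathOperator*{\colim}{colim}
\newcommand{\SpanTwo}{\mathbf{Span}_2}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\bCat}{\mathbf{Cat}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ladj}{\mathrm{ladj}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bJ}{\mathbb{J}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}

\title{Six functor formalisms without truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carmeli, Kapon and Nissan extend a six-functor formalism $D$ from $\Span(C,E)$ to the $(\infty,2)$-category $\SpanTwo(C,E)^P_I$, assuming that all morphisms in $P$ and $I$ are truncated. We solve the extension problem without this assumption. Once a necessary base change condition holds, the lax symmetric monoidal extensions of $D$ are the nullhomotopies of a canonical map $K_P\oplus K_I\to\pic_D$ out of the $K$-theory of retractive objects.

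We also show that the universal property of $\SpanTwo(C,E)^P_I$ under $\Span(C,E)$ holds if and only if $K_P$ and $K_I$ vanish. They vanish for truncated classes, and also for the proper morphisms of derived schemes almost of finite type over a field.
\end{abstract}

\tableofcontents

\section{Introduction.}

\subsection{Background}

Let $C$ be an $\infty$-category with finite products and $E\subset C$ a wide subcategory stable under base change. In the approach of Liu--Zheng, Gaitsgory--Rozenblyum and Mann \cite{LZ,GR,HM}, the operations $f^*$, $g_!$ and $\otimes$ of a six-functor formalism are packaged into a lax symmetric monoidal functor $D\colon\Span(C,E)\to\Cat$. The adjunctions $i_!\dashv i^*$ for \'etale $i$ and $p^*\dashv p_!$ for proper $p$ are not part of this package. They are present in an enlargement
\[
j\colon\Span(C,E)\to\SpanTwo(C,E)^P_I,
\]
whose $2$-morphisms are spans between spans, with backward leg in a class $P$ and forward leg in a class $I$.

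Cnossen, Lenz and Linskens \cite{CLL} characterized this $(\infty,2)$-category under $C^\op$ when $E=P\circ I$ and the morphisms of $P\cap I$ are truncated. Carmeli, Kapon and Nissan \cite[Theorems A and B]{CKN} characterized it under $\Span(C,E)$ with no factorization hypothesis, and so proved a conjecture of Mann. They show that if all morphisms of $P$ and $I$ are truncated, then $D$ extends along $j$ exactly when certain norm maps are invertible, and the extension is unique.

The norm maps are built by induction on the truncation level, so even the statement depends on this hypothesis. It excludes derived algebraic geometry, where $\mathbb P^1_k\to\Spec k$ is not truncated. Nor can it simply be deleted. Dauser and Kuijper \cite[\S 4]{DK} twist a formalism along non-truncated morphisms by an Euler characteristic, and they propose $K$-theory as a measure of such twists.

\begin{question}\label{question}
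For classes $P$ and $I$ that need not be truncated, what is the space of extensions of a six-functor formalism along $j$? For which classes does $j$ have a universal property as in \cite{CKN}?
\end{question}

\subsection{Main results}

We answer both parts of Question~\ref{question}. A \emph{quadruple} $(C,E,P,I)$ consists of a small $\infty$-category $C$ and wide subcategories $P,I\subset E\subset C$ stable under base change, with $P$ and $I$ left cancellable. The following condition replaces the norm maps and involves no induction. The names are borrowed from \cite{HM}.

\begin{definition}
A functor $D\colon\Span(C,E)\to\bV$ to an $(\infty,2)$-category is \emph{$I$-suave} if $i_!$ has a right adjoint $i^!$ for every $i\in I$, and for every base change $i'$ of $i$ along a morphism $g$ of $C$, the mate $g'^*i^!\to i'^!g^*$ of the equivalence $i'_!g'^*\simeq g^*i_!$ is invertible. It is \emph{$P$-prim} if it is $P$-suave as a functor to $\bV^\co$. We then write $p^\natural$ for the left adjoint of $p_!$.
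\end{definition}

For $x\in C$, let $R_I(x)$ be the $\infty$-category of retractive objects $x\xrightarrow{s}X\xrightarrow{r}x$ with $r\in I$. It is pointed and has finite limits. Its connective $K$-theory spectrum $K_I(x)$ is a presheaf in $x$. Our first theorem identifies the exact hypothesis for \cite[Theorem A]{CKN}.

\begin{main}\label{A}
For a quadruple $(C,E,P,I)$, the following are equivalent.
\begin{enumerate}
\item The spectra $K_P(x)$ and $K_I(x)$ vanish for all $x\in C$.
\item For every $(\infty,2)$-category $\bV$, the functor
\[
j^*\colon\Fun(\SpanTwo(C,E)^P_I,\bV)\to\Fun(\Span(C,E),\bV)
\]
is an equivalence onto the full subcategory of $P$-prim and $I$-suave functors.
\item Every functor from $\Span(C,E)$ to an $(\infty,2)$-category has an empty or contractible space of extensions along $j$.
\end{enumerate}
\end{main}

Condition (1) holds for truncated classes. In that case, comparison with \cite[Theorem A]{CKN} shows that being prim and suave is equivalent to being adjointed in their sense. The spectra also vanish for classes closed under countable fibre products, and for the proper morphisms of derived schemes almost of finite type over a field (Example~\ref{ex:vanishing}).

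Our second theorem puts no further condition on $P$ and $I$. For a lax symmetric monoidal $D$, let $\pic_D(x)$ be the connective spectrum of invertible objects in the symmetric monoidal $\infty$-category $\bV(1,D(x))$. For $\bV=\bCat$ this is the Picard spectrum of $D(x)$.

\begin{main}\label{B}
Let $(C,E,P,I)$ be a quadruple such that $C$ has finite products. Let $D\colon\Span(C,E)\to\bV$ be a lax symmetric monoidal functor to a symmetric monoidal $(\infty,2)$-category. If $D$ extends along $j$, it is $P$-prim and $I$-suave. Conversely, if $D$ is $P$-prim and $I$-suave, there is a canonical map of presheaves of spectra
\[
\omega_D\colon K_P\oplus K_I\to\pic_D
\]
such that the space of lax symmetric monoidal extensions of $D$ along $j$ is equivalent to the space of nullhomotopies of $\omega_D$. The map $\omega_D$ sends the class of a retractive object $(s,r)$ to $s^*r^\natural1$ on the first summand and to $s^*r^!1$ on the second.
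\end{main}

Both existence and uniqueness can fail for suave formalisms (Example~\ref{ex:failure}). When $K_P$ and $K_I$ vanish we obtain the conclusion of \cite[Theorem B]{CKN} (Corollary~\ref{cor:lax}).

\subsection{Outline of the proof}

Our proofs do not use the results of \cite{CKN} or internal category theory.

\subsubsection*{A single class}

Suppose that $E=I$ and that $P$ consists of the equivalences. A functor on $\Span(C,I)$ is the same as a coherent assignment on cartesian grids. If it is suave, we may pass to right adjoints in one direction of the grids. This yields two contravariant functorialities, $g^*$ and $i^!$, which commute along cartesian squares. Fisher \cite[Theorem A]{Fi} showed that such a structure is a presheaf on the right fibration classified by $BK_I$. We deduce that a suave functor is a left adjointable presheaf with an action of $K_I$, and that an extension along $j$ is a trivialization of the action (Theorem~\ref{thm:one}).

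\subsubsection*{Two classes}

Following \cite{CLL,CKN}, we study $\SpanTwo(C,E)^P_I$ through its mapping categories. We present these by grids of $2$-morphisms. In each bidegree the grids are left Kan extended from a presheaf on $C$, which makes coends and Day convolutions computable. In the monoidal setting, this separates the roles of $E$, $P$ and $I$ completely. Write $\Ext^\otimes(D,\bS)$ for the space of lax symmetric monoidal extensions of $D$ to $\bS$.

\begin{main}\label{C}
For $(C,E,P,I)$ and $D$ as in Theorem~\ref{B}, restriction is an equivalence
\[
\Ext^\otimes(D,\SpanTwo(C,E)^P_I)\simeq
\Ext^\otimes(D|_{\Span(C,P)},\SpanTwo(C,P)^P)\times
\Ext^\otimes(D|_{\Span(C,I)},\SpanTwo(C,I)_I).
\]
\end{main}

Here an omitted index stands for the class of equivalences. The idea of treating the mapping categories out of the unit as a commutative algebra, and of splitting that algebra as a tensor product, appears for truncated classes in \cite[\S\S 3.8, 6.2]{CKN}. There the splitting is derived from idempotence, which is not available here.

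\subsection{Linear overview}

Section~\ref{sec:grids} treats cartesian grids and $K$-theory. Section~\ref{sec:one} settles the case of a single class. Section~\ref{sec:two} studies the mapping categories and proves Theorem~\ref{C}. Section~\ref{sec:main} proves Theorems~\ref{A} and~\ref{B}.

\subsection{Further results}

Theorem~\ref{thm:twists} classifies the suave formalisms on $\Span(C,I)$ with given pullbacks and tensor products by maps $K_I\to\pic$. This is a version, for suave formalisms, of the twisting proposed in \cite[\S 4]{DK}. Fisher \cite{Fi} constructs the corresponding Thom twists on a labeled span $(\infty,1)$-category, and states without proof that they form an $\mathbb E_\infty$-map to the Picard space. For left cancellable classes, $\omega_D$ is such a map.

Corollary~\ref{cor:DK} extends the uniqueness theorem of \cite{DK} beyond truncated classes. Remark~\ref{rem:local} treats sheaves and locally truncated classes, without the uniform truncation bound imposed in \cite[Theorem C]{CKN}.

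\subsection{Conventions}

We say ``category'' and ``$2$-category'' for $\infty$-category and $(\infty,2)$-category. The category of spaces is $\An$, and $\bCat$ is the $2$-category of categories. We write $\bV(x,y)$ for a mapping category and $\Hom$ for a category of natural transformations. We identify $x\in C$ with the presheaf it represents. We abbreviate
\[
\bS_0=\Span(C,E),\quad \bS=\SpanTwo(C,E)^P_I,\quad \bS^P=\SpanTwo(C,E)^P,\quad \bS_I=\SpanTwo(C,E)_I,
\]
and $\bT^P=\SpanTwo(C,P)^P$, $\bT_I=\SpanTwo(C,I)_I$. Reversing $2$-morphisms exchanges $P$ and $I$, and this is what ``dually'' means below. We use the following known facts.

\begin{enumerate}
\item[(F1)] The $2$-category $\bS$ of \cite[Construction 4.12]{CLL} is functorial in the quadruple, compatibly with finite products, and has underlying category $\bS_0$. We have $\bS(x,y)=\Span(A,P,I)$, where $A$ is the category of spans $x\leftarrow u\to y$ with right leg in $E$. Composition is induced by fibre products.

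\item[(F2)] A functor $C^\op\to\bV$ is \emph{left adjointable} if each $i^*$ with $i\in I$ has a left adjoint, and these satisfy the Beck--Chevalley condition for all base changes. A transformation is left adjointable if it commutes with the left adjoints. These form a locally full subcategory $\Fun^\ladj(C^\op,\bV)$, and restriction is an equivalence $\Fun(\bT_I,\bV)\simeq\Fun^\ladj(C^\op,\bV)$ \cite[Theorem 4.2.6]{Mac}, \cite[Theorem 3.4.18]{St}.

\item[(F3)] Passing to right adjoints identifies the space of functors $[n]\to\bV$ that send all arrows to left adjoints with the space of functors $[n]^\op\to\bV$ that send all arrows to right adjoints, naturally in $[n]$ and $\bV$ \cite[Theorem 4.3.9]{AGH}. A morphism in $\Fun(\bJ,\bV)$ is a left adjoint if and only if its components are left adjoints and the mates of its naturality squares are invertible, and likewise for right adjoints \cite[\S 4]{Hau}.
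\end{enumerate}

\section{Cartesian grids and \texorpdfstring{$K$}{K}-theory.}\label{sec:grids}

In this section we present two categories by cartesian grids. One is the span category, and the other is an extension of $C$ by $K_I$. We also give a criterion for $K_I$ to vanish.

\subsection{Categories presented by bisimplicial spaces}

For a category $A$, put $\Sq(A)_{m,n}=\Map([m]\times[n],A)$. We call the first direction horizontal and the second vertical. The functor $\Sq$ has the left adjoint $\lambda=\ac\circ\diag$, where $\ac$ is left adjoint to the nerve $N$. Both $\ac$ and $\diag$ preserve finite products, so $\lambda$ does too.

Let $(A,P,I)$ be an adequate triple. A \emph{grid} in $\Span(A,P,I)$ is a functor from $[m]\times[n]$ whose horizontal edges are backward maps and whose vertical edges are forward maps. Equivalently, it is a functor $[m]^\op\times[n]\to A$ with horizontal edges in $P$, vertical edges in $I$ and cartesian rectangles. We need the following theorem of Liu--Zheng \cite[Theorem 1.4.26]{LZ}; for this formulation see \cite[Theorem E]{Fi} or \cite[Theorem 1.1]{RS}.

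\begin{theorem}\label{thm:LZ}
If $Z\subset\Sq(\Span(A,P,I))$ is the bisimplicial space of grids, then $\lambda Z\to\Span(A,P,I)$ is an equivalence.
\end{theorem}

Left Kan extensions can be computed directly from such a presentation.

\begin{lemma}\label{lem:bar}
Let $Z$ be a bisimplicial space, $q\colon\lambda Z\to B$ a functor, $F\in\PSh(\lambda Z)$ and $b\in B$. Then $q_!F(b)$ is naturally the realization of the bisimplicial space
\[
W_{m,n}=\{(z\in Z_{m,n},\ b\to q(z_{00}),\ \phi\in F(z_{mn}))\}.
\]
\end{lemma}
\begin{proof}
Put $A=\lambda Z$. Let $U\to A$ be the fibre product of the left fibration classified by $\Map(b,q(-))$ and the right fibration classified by $F$. Then $|U|\simeq q_!F(b)$ by the coend formula. We have $W=Z\times_{\Sq A}\Sq U$ and $\diag W\simeq\diag Z\times_{NA}NU$.

For any simplicial space $X$ over $NA$, the map $\ac(X\times_{NA}NU)\to\ac(X)\times_AU$ is an equivalence. Indeed, this holds for $X=\Delta^n$, and both sides preserve colimits in $X$, since base change along left and right fibrations preserves colimits of categories. Taking $X=\diag Z$ gives $\lambda W\simeq U$, and hence $|W|\simeq|U|$.
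\end{proof}

\subsection{The \texorpdfstring{$K$}{K}-theory of retractive objects}

By left cancellation, every morphism of $R_I(x)$ lies in $I$. Thus $R_I(x)$ has pullbacks, computed in $C$, and its loop functor is $\Omega X=x\times_Xx$.

\begin{definition}
Let $S_n(x)$ be the space of diagrams $(X_{ab})_{0\le a\le b\le n}$ in $R_I(x)$ with $X_{aa}\simeq0$ in which each $X_{ab}\to X_{ac}\to X_{bc}$ is a fibre sequence. Put $BK_I(x)=|S_\bullet(x)|$. This space is connected, and products in $R_I(x)$ make it a commutative monoid. We regard $K_I(x)=\Omega BK_I(x)$ as a connective spectrum. Base change makes these objects presheaves on $C$.
\end{definition}

Thus $K_I(x)$ is the Waldhausen $K$-theory of $R_I(x)^\op$, with all maps as cofibrations. It was introduced in this context in \cite{DK}.

\begin{proposition}\label{prop:swindle}
If the product $\prod_{k\ge1}\Omega^{2k}X$ exists in $R_I(x)$ for every $X\in R_I(x)$, then $K_I(x)\simeq0$.
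\end{proposition}
\begin{proof}
By the additivity theorem \cite{Wal,Bar}, a fibre sequence $F'\to F\to F''$ of left exact functors gives $K(F)\simeq K(F')+K(F'')$. The sequence $\Omega\to0\to\id$ shows that $K(\Omega)\simeq-\id$. The functor $\Phi=\prod_{k\ge1}\Omega^{2k}$ is left exact and satisfies $\Phi\simeq\Omega^2\times\Phi\Omega^2$. Hence $K(\Phi)\simeq\id+K(\Phi)$, so the identity of $K_I(x)$ is null.
\end{proof}

\begin{example}\label{ex:vanishing}
The proposition applies to each of the following classes.
\begin{enumerate}
\item[(a)] A class of truncated morphisms. Here $\Omega^kX\simeq0$ for large $k$, so the product is finite.
\item[(b)] A class closed under countable fibre products over a common base, such as the class of all morphisms in a category with countable limits.
\item[(c)] The proper morphisms of derived schemes almost of finite type over a field.
\end{enumerate}
Let us verify (c). The section $s$ is a closed immersion, so $\Omega X\to x$ is a closed immersion with a section. Thus $\Omega X=\Spec_x\mathcal A_1$ for an augmented algebra $\mathcal A_1$ whose augmentation ideal $J_1$ is $1$-connective. Inductively $\Omega^{k}X=\Spec_x\mathcal A_k$, where $\mathcal A_{k+1}=\mathcal O\otimes_{\mathcal A_k}\mathcal O$ has the $(k+1)$-connective augmentation ideal $J_{k+1}\simeq(J_k\otimes_{\mathcal A_k}\mathcal O)[1]$. Each homotopy sheaf of $\mathcal B=\bigotimes_{k\ge1}\mathcal A_{2k}$ therefore agrees with that of a finite tensor product, and so is coherent. Also $\pi_0\mathcal B=\pi_0\mathcal O$. Hence $\Spec_x\mathcal B$ is almost of finite type and proper over $x$, and it is the required product.
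\end{example}

\subsection{The exchange category}

Let $\Pb\subset\Sq(C)$ consist of the functors $[m]\times[n]\to C$ with vertical edges in $I$ and cartesian rectangles. Put $H=\lambda\Pb$, and let $\pi\colon H\to C$ be induced by the inclusion. The horizontal edges give a section $\iota\colon C\to H$ of $\pi$. A morphism $i\in I$, regarded as a vertical edge, gives a second morphism $i^v$ of $H$ over $i$.

The next result is the left cancellable case of Fisher's theorem \cite[Theorem A]{Fi}. We include a short proof of the form we need.

\begin{theorem}[Fisher]\label{thm:exchange}
The functor $\pi\colon H\to C$ is the right fibration classified by $BK_I$, and $\iota$ is the section given by the base points.
\end{theorem}
\begin{proof}
For $X=(s,r)\in R_I(x)$, put $\theta_X=r^v\circ\iota(s)\colon x\to x$. Write $\Omega X=(s',r')$. The cartesian square defining $\Omega X$ gives $\iota(s)r'^v\simeq s^v\iota(r')$, and so
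\[
\theta_X\theta_{\Omega X}\simeq r^vs^v\iota(r')\iota(s')\simeq\id.
\]
The same identity for $\Omega X$ gives $\theta_{\Omega X}$ a right inverse as well. Hence $\theta_{\Omega X}$ and $\theta_X$ are invertible.

Let $F\in\PSh(H)$ and $x\in C$, and let $W$ be the bisimplicial space of Lemma~\ref{lem:bar} computing $\pi_!F(x)$. For fixed $n$, $W_{\bullet,n}$ is the nerve of the category of pairs
\[
(x\to u_0\to\dots\to u_n,\ \phi\in F(u_n)),
\]
where $u_\bullet$ is a chain in $I$ and morphisms are cartesian maps of chains. Remembering only $x\to u_n$ defines a right fibration to $C_{x/}$. Since $C_{x/}$ has an initial object, $Q_n(F):=|W_{\bullet,n}|$ is equivalent to the fibre over $\id_x$.

The formula $X_{ab}=u_a\times_{u_b}x$ defines a map $Q_n(*)\to S_n(x)$, natural in $[n]$ and $x$. It is an equivalence, because a point of $S_n(x)$ is determined by its last column. Thus $\pi_!(*)\simeq BK_I$. For general $F$ we get $Q_n(F)\simeq S_n(x)\times F(x)$.

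Consider the effect of $\alpha\colon[k]\to[n]$ on the factor $F(x)$, over a chain with $u_n=x$. It first restricts $\phi$ along the vertical map $u_{\alpha(k)}\to x$. Returning to the fibre over $\id_x$ then restricts along the horizontal map $x\to u_{\alpha(k)}$. The composite is $F(\theta_{u_{\alpha(k)}})$, which is invertible. So $Q_\bullet(F)\to Q_\bullet(*)$ is a cartesian transformation, and descent gives a fibre sequence
\[
F(x)\to\pi_!F(x)\to BK_I(x)
\]
whose first map is the unit.

Let $H'\to C$ be the right fibration classified by $\pi_!(*)$, and $\rho\colon H\to H'$ the canonical functor. Under $\PSh(H')\simeq\PSh(C)_{/\pi_!(*)}$, the fibre sequence says that $F\to\rho^*\rho_!F$ is an equivalence. Hence $\rho$ is fully faithful. It sends $\iota x$ to the base point of the connected space $BK_I(x)$, so it is essentially surjective.
\end{proof}

In particular $\Map_H(y,x)\simeq\Map_C(y,x)\times K_I(y)$. We orient loops so that $\theta_X$ corresponds to $(\id,[X])$.

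\begin{corollary}\label{cor:same}
For $\sigma\in\Pb_{m,n}$, the induced diagram $[m]\times[n]\to H$ is equivalent to $\iota\circ\sigma$. In particular, $i^v$ is the composite of $\iota(i)$ with an automorphism.
\end{corollary}
\begin{proof}
Both diagrams lift $\sigma$ along the right fibration $\pi$, and they agree at the terminal vertex.
\end{proof}

\section{A single class of morphisms.}\label{sec:one}

In this section $j$ denotes the inclusion $\Span(C,I)\to\bT_I$, and suave means $I$-suave. We describe the suave functors and the restriction $j^*$ in terms of $H$ (Theorem~\ref{thm:one}). We then compute how far $j^*$ is from being fully faithful (Proposition~\ref{prop:hom}).

\subsection{Suave functors as actions of \texorpdfstring{$K$}{K}-theory}

\begin{lemma}\label{lem:spaces}
There is an equivalence $D\mapsto D^!$ from the space of suave functors $\Span(C,I)\to\bV$ to the space of functors $H^\op\to\bV$ whose restriction along $\iota$ is left adjointable. It is natural in $\bV$ and in $(C,I)$, it commutes with restriction to $C^\op$, and $D^!(i^v)\simeq i^!$.
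\end{lemma}
\begin{proof}
By Theorem~\ref{thm:LZ}, a functor $\Span(C,I)\to\bV$ is a natural family of maps
\[
\Pb_{m,n}\to\Map([n],\Fun([m]^\op,\bV)).
\]
By (F3), the functor is suave exactly when these maps land in chains of left adjoints. Such families correspond to natural families
\[
\Pb_{m,n}\to\Map([n]^\op,\Fun([m]^\op,\bV))
\]
that land in chains of right adjoints, and nothing changes for $n=0$. The latter are the functors $H^\op\to\bV$ that send each square in $\Pb_{1,1}$ to a vertically left adjointable square. By Corollary~\ref{cor:same}, this holds if and only if the restriction along $\iota$ is left adjointable.
\end{proof}

No extra condition is needed on natural transformations.

\begin{lemma}\label{lem:automatic}
Let $\alpha\colon D\to D'$ be a natural transformation of suave functors. Then the mate $\alpha i^!\to i^!\alpha$ is invertible for every $i\in I$. Consequently, a functor $\Span(C,I)\to\Fun(\bJ,\bV)$ is suave if and only if it is suave at each object of $\bJ$.
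\end{lemma}
\begin{proof}
For the first claim we may replace $\bV$ by its homotopy bicategory. Let $\mathbb A$ be the bicategory whose objects are the $1$-morphisms of $\bV$, and whose morphisms $a_0\to a_1$ are triples $(f,f',\beta\colon a_1f\Rightarrow f'a_0)$. Its $2$-morphisms are compatible pairs, and they are invertible if both components are. Call a morphism strong if $\beta$ is invertible. By doctrinal adjunction \cite{Kel}, the left adjoints in $\mathbb A$ are the strong morphisms whose components are left adjoints, and their right adjoints are given by mates. In particular equivalences are strong.

Thus $\alpha$ is a suave functor $\Span(C,I)\to\mathbb A$, and we must show that $i^!$ is strong. By Lemma~\ref{lem:spaces} and Corollary~\ref{cor:same}, it is the composite of the strong morphism $i^*$ with an equivalence. The second claim now follows from (F3).
\end{proof}

\begin{lemma}\label{lem:rigid}
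The functor $j$ is suave, and $j^!$ is equivalent, under $C^\op$, to the composite $H^\op\xrightarrow{\pi}C^\op\to\bT_I$.
\end{lemma}
\begin{proof}
In $\bT_I$ we have $i_!\dashv i^*$. The mates to be checked are maps between spans whose right legs are equivalences, so they are invertible. Hence $j$ is suave. The functor $j^!$ sends horizontal and vertical edges into the wide subcategory $C^\op$. It is therefore given by a map $\pi'\colon\Pb\to\Sq(C)$, natural in $(C,I)$, which is the inclusion for $n=0$. We must identify $\pi'$ with the inclusion.

First restrict to pairs with $C$ finitely complete and $I=C$, and to left exact functors. There $\Pb_{m,n}$ is corepresented by the category $L_{m,n}$ obtained from $[m]\times[n]$ by freely adjoining finite limits while keeping the rectangles cartesian. The functor $[m]\times[n]\to L_{m,n}$ is fully faithful by \cite[Proposition 5.3.6.2]{HTT}. By the Yoneda lemma, $\pi'$ amounts to functors $[m]\times[n]\to L_{m,n}$, natural in $[m]$ and $[n]$. They agree with the inclusions for $m=n=0$, and hence on all objects. So they factor through the posets $[m]\times[n]$, where they are the identity. Maps of posets form a set, so this identification extends the given one for $n=0$.

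A general $C$ embeds fully faithfully in a small finitely complete category $C'$ by a pullback-preserving functor. Since $\Sq(C)\to\Sq(C')$ is a monomorphism, the general case follows by naturality.
\end{proof}

\begin{theorem}\label{thm:one}
The assignment $D\mapsto D^!$ is an equivalence, natural in $\bV$, from the full subcategory of suave functors in $\Fun(\Span(C,I),\bV)$ to
\[
\Fun(H^\op,\bV)\times_{\Fun(C^\op,\bV)}\Fun^\ladj(C^\op,\bV).
\]
Under this equivalence and (F2), $j^*$ corresponds to $\pi^*$, compatibly with restriction to $C^\op$. In particular, extensions of a suave $D$ to $\bT_I$ correspond to factorizations of $D^!$ through $\pi$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:spaces} with target $\Fun(\bJ,\bV)$. By Lemma~\ref{lem:automatic} and (F3), it identifies the spaces of functors from $\bJ$ to the two $2$-categories in question, naturally in $\bJ$. This gives the equivalence. For $Y\colon\bT_I\to\Fun(\bJ,\bV)$, naturality in the target gives $(Yj)^!\simeq Yj^!$, so the second claim follows from Lemma~\ref{lem:rigid}.
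\end{proof}

\subsection{Maps out of representable functors}

For $Y\colon C^\op\to\Cat$ and $F\in\PSh(C)$, write $Y(F)=\lim_{c\to F}Y(c)$.

\begin{proposition}\label{prop:hom}
For $Y\colon\bT_I\to\bCat$ and $x\in C$, there is an equivalence
\[
\Hom(j^*\bT_I(x,-),j^*Y)\simeq Y(x\times BK_I).
\]
The map from $Y(x)\simeq\Hom(\bT_I(x,-),Y)$ induced by $j^*$ corresponds to restriction along the projection $x\times BK_I\to x$.
\end{proposition}
\begin{proof}
Put $h=\bT_I(x,-)$, and regard $h$ and $Y$ as presheaves on $C$. By Theorem~\ref{thm:exchange}, the right Kan extension $Y'=\pi_*\pi^*Y$ is $Y(-\times BK_I)$. Let $\epsilon\colon Y'\to Y$ be restriction to the base point. By Theorem~\ref{thm:one}, the left-hand side is the full subcategory of $\Hom(\pi^*h,\pi^*Y)\simeq\Hom(h,Y')$ on the maps $\phi$ for which $\epsilon\phi$ is left adjointable.

If $F'\to F$ is representable by morphisms of $I$, then $Y(F)\to Y(F')$ is the limit of the functors $Y(c)\to Y(c\times_FF')$ over $c\to F$. By \cite[Corollary 4.7.4.18]{HA}, it has a left adjoint which commutes with restriction to each $c$, and hence with every base change. Thus $Y'$ and $\epsilon$ are left adjointable. Moreover $\epsilon$ is conservative, because each $BK_I(c)$ is connected. So $\epsilon\phi$ is left adjointable if and only if $\phi$ is. By (F2) and the Yoneda lemma, the category of such $\phi$ is $Y'(x)$. Finally, the map induced by $j^*$ is composition with the unit $Y\to\pi_*\pi^*Y$.
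\end{proof}

\section{Proof of Theorem~\ref{C}.}\label{sec:two}

We return to a general quadruple. In this section we decompose the mapping categories of $\bS$ using grids, and combine this with a lemma on Day convolution to prove Theorem~\ref{C}.

\subsection{Grids of \texorpdfstring{$2$}{2}-morphisms}

Let $G_{m,n}(x,y)$ be the space of grids $[m]\times[n]\to\bS(x,y)$. Grids are closed under composition in $\bS$, and $\lambda G(x,y)\simeq\bS(x,y)$ by Theorem~\ref{thm:LZ}.

Let $P_m(u)$ be the space of chains of $m$ morphisms of $P$ ending at $u$, and define $I_n(u)$ likewise. These are presheaves under base change. A grid is determined by its \emph{corner} $x\leftarrow u\to y$, which is the terminal vertex of the associated cartesian diagram, together with a point of $P_m(u)\times I_n(u)$. The other vertices are fibre products over $u$. So the grids whose corner has invertible right leg form a subpresheaf $x\times P_m\times I_n$ of $G_{m,n}(x,-)|_{C^\op}$.

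\begin{lemma}\label{lem:induced}
Let $\ell\colon C^\op\to\bS_0$ be the inclusion. The induced map $\ell_!(x\times P_m\times I_n)\to G_{m,n}(x,-)$ is an equivalence.
\end{lemma}
\begin{proof}
For $F\in\PSh(C)$, the forward maps give a natural map
\[
\colim_{(u\to y)\in(E_{/y})^\simeq}F(u)\to\ell_!F(y).
\]
It is an equivalence for representable $F$, and both sides preserve colimits in $F$, so it is always an equivalence. For $F=x\times P_m\times I_n$ the left-hand side is the description of $G_{m,n}(x,y)$ just given.
\end{proof}

\begin{proposition}\label{prop:decompose}
Let $D\colon\bS_0\to\bCat$, and put $RD(z)=\Hom(\bS^P(z,-),D)$. Restriction and composition in $\bS$, respectively, induce equivalences
\begin{align}
\Hom(\bS_I(x,-),D)&\simeq\Hom(\bT_I(x,-),D|_{\Span(C,I)}),\label{eq:restrict}\\
\Hom(\bS(x,-),D)&\simeq\Hom(\bS_I(x,-),RD).\label{eq:compose}
\end{align}
Transformations are taken over $\Span(C,I)$ on the right of \eqref{eq:restrict}, and over $\bS_0$ elsewhere.
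\end{proposition}
\begin{proof}
By Lemma~\ref{lem:induced}, the grids in $\bS_I(x,-)$ and in $\bT_I(x,-)$ are both left Kan extended from $x\times I_n$. Since $\lambda$ commutes with left Kan extension, $\bS_I(x,-)$ is the left Kan extension of $\bT_I(x,-)$ along $\Span(C,I)\to\bS_0$. This proves \eqref{eq:restrict}.

For \eqref{eq:compose}, it suffices to show that composition
\[
\int^{z\in\bS_0}\bS_I(x,z)\times\bS^P(z,y)\to\bS(x,y)
\]
is an equivalence. As $\lambda$ preserves colimits and finite products, this functor is obtained by applying $\lambda$ to
\[
\int^{z\in\bS_0}G_{0,n}(x,z)\times G_{m,0}(z,y)\to G_{m,n}(x,y).
\]
By Lemma~\ref{lem:induced}, the source is $\int^{z\in C}(x\times I_n)(z)\times G_{m,0}(z,y)$. As a functor of $z\in C$, the space $G_{m,0}(z,y)$ is the colimit of $\Map_C(u,z)$ over the space of pairs $(u\to y,\sigma)$ with $u\to y$ in $E$ and $\sigma\in P_m(u)$. The coend is therefore the colimit of $(x\times I_n)(u)$ over the same space. The map to $G_{m,n}(x,y)$ forms the fibre products of the two chains over $u$, so it is an equivalence.
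\end{proof}

\subsection{Affine symmetric monoidal functors}

Let $O_0$ be a small symmetric monoidal category, and equip $\Fun(O_0,\An)$ with Day convolution. A lax symmetric monoidal functor $D\colon O_0\to V$ gives a commutative algebra $\Gamma V=\Map_V(1,D(-))$ in $\Fun(O_0,\An)$. Since $\Map_V(1,-)$ is the space of nullary operations, $\Gamma$ is functorial for maps of operads under $O_0$.

\begin{definition}
A symmetric monoidal functor $f\colon O_0\to O$ of small categories is \emph{affine} if it is essentially surjective and the canonical map $\Gamma O\otimes\Map_{O_0}(x,-)\to\Map_O(fx,f(-))$ is an equivalence for all $x\in O_0$.
\end{definition}

\begin{lemma}\label{lem:affine}
If $f$ is affine, then $\Gamma$ is an equivalence from the space of lax symmetric monoidal extensions of $D$ along $f$ to the space of commutative algebra maps $\Gamma O\to\Gamma V$.
\end{lemma}
\begin{proof}
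Since $f$ is essentially surjective, we may replace $V$ by its presheaf category and assume that it is presentably symmetric monoidal. Lax symmetric monoidal functors to $V$ are then commutative algebras for Day convolution \cite[Example 2.2.6.9]{HA}.

The functor $f_!\colon\Fun(O_0,V)\to\Fun(O,V)$ is symmetric monoidal. Its right adjoint $f^*$ is conservative and preserves colimits, so it is monadic. Put $A=f^*1\simeq\Gamma O\otimes1_V$. The map $A\otimes F\to f^*f_!F$ is an equivalence for $F=\Map(x,-)\otimes v$ by hypothesis, and hence for all $F$. By \cite[Corollary 4.7.3.16]{HA}, the induced symmetric monoidal functor $\operatorname{Mod}_A(\Fun(O_0,V))\to\Fun(O,V)$ is an equivalence; compare \cite[Proposition 5.29]{MNN}.

Thus commutative algebras in $\Fun(O,V)$ are commutative algebras under $A$, via $f^*$ applied to the unit map. The extensions of $D$ are therefore the algebra maps $A\to D$. By adjunction these are the algebra maps $\Gamma O\to\Gamma V$.
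\end{proof}

\subsection{Separating the two classes}

\begin{proof}[Proof of Theorem~\ref{C}]
We first reduce to $1$-categories. Regard a $2$-category $\bV$ as a Segal object $[k]\mapsto\bV(k)$ in $\Cat$ with $\bV(0)$ a space. Applying $\Map([m]\times[n],-)$ gives a Segal space $\bV_{m,n}$, with the objects of $\bV$ and mapping spaces $\Sq(\bV(x,y))_{m,n}$. It is complete: a $2$-morphism that is invertible for horizontal composition is invertible by the interchange law, and $[m]\times[n]$ is weakly contractible.

The grids form wide subcategories $G_{m,n}\subset\bS_{m,n}$, with $G_{0,0}=\bS_0$. Since $\lambda$ preserves colimits and finite products, Theorem~\ref{thm:LZ} gives $\lambda(N_kG_{\bullet,\bullet})\simeq\bS(k)$ for all $k$. By adjunction, functors $\bS\to\bV$ are the same as maps of bisimplicial categories $G_{\bullet,\bullet}\to\bV_{\bullet,\bullet}$.

The same argument applies to $\bS^\otimes\to\Fin_*$, whose mapping categories are disjoint unions of finite products of those of $\bS$. The categories $G_{m,n}$ and $\bV_{m,n}$ are symmetric monoidal, with $(\bV_{m,n})^\otimes=(\bV^\otimes)_{m,n}$. Hence $\Ext^\otimes(D,\bS)$ is the space of maps $G_{\bullet,\bullet}\to\bV_{\bullet,\bullet}$ of bisimplicial operads under $\bS_0$.

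Next, $\ell_!$ is symmetric monoidal, and Day convolution on $\PSh(C)$ is the cartesian product. Under Lemma~\ref{lem:induced}, the maps
\begin{align}
G_{m,n}(*,-)\otimes G_{0,0}(x,-)&\to G_{m,n}(x,-),\label{eq:aff}\\
G_{m,0}(*,-)\otimes G_{0,n}(*,-)&\to G_{m,n}(*,-)\label{eq:tensor}
\end{align}
given by the tensor product of $\bS$ are therefore adjoint to maps of presheaves. These take two grids with corner $u$, form their external product, and restrict along the diagonal of $u$. The result is their fibre product over $u$. So the adjoint maps are the inclusions of $x\times P_m\times I_n$ and $P_m\times I_n$, and both \eqref{eq:aff} and \eqref{eq:tensor} are equivalences.

By \eqref{eq:aff}, each $\bS_0\to G_{m,n}$ is affine. Mapping spaces of bisimplicial objects are ends, so Lemma~\ref{lem:affine} gives
\[
\Ext^\otimes(D,\bS)\simeq\Map(A,B),\qquad A=\Gamma G_{\bullet,\bullet},\quad B=\Gamma\bV_{\bullet,\bullet},
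\]
where the maps are those of bisimplicial commutative algebras. Let $A^P$ and $A^I$ be the algebras obtained in the same way from $\bT^P$ and $\bT_I$. Let $e^P$ and $e^I$ be the inclusions of $\Span(C,P)$ and $\Span(C,I)$ in $\bS_0$. By adjunction, the two extension spaces on the right of Theorem~\ref{C} are $\Map(e^P_!A^P,B)$ and $\Map(e^I_!A^I,B)$. As the tensor product is the coproduct of commutative algebras, restriction is precomposition with
\[
e^P_!A^P\otimes e^I_!A^I\to A.
\]
By Lemma~\ref{lem:induced}, this map is \eqref{eq:tensor} in bidegree $(m,n)$. It is therefore an equivalence.
\end{proof}

\begin{remark}
An extension of a strong symmetric monoidal functor along $j$ is again strong. So Theorem~\ref{C} exhibits $\bS$ as the relative tensor product of symmetric monoidal $2$-categories
\[
\bT^P\otimes_{\Span(C,P)}\Span(C,E)\otimes_{\Span(C,I)}\bT_I.
\]
Through the bar construction, this also describes non-monoidal functors out of $\bS$. When the $K$-theory is nonzero, we give a more explicit description of those only in the case of Theorem~\ref{thm:one} and its dual.
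\end{remark}

\section{Proofs of the main theorems.}\label{sec:main}

In this section we combine Sections~\ref{sec:one} and~\ref{sec:two}. We prove Theorem~\ref{A} first and Theorem~\ref{B} second, and record some consequences of each.

\subsection{The exact hypothesis for universality}

The main step works for sheaves at no extra cost.

\begin{proposition}\label{prop:free}
Suppose that $C$ carries a Grothendieck topology for which $BK_P$ and $BK_I$ sheafify to a point. Let $D\colon\bS_0\to\bCat$ be $P$-prim and $I$-suave, with $D|_{C^\op}$ a sheaf. Then evaluation at $\id_x$ is an equivalence $\Hom(j^*\bS(x,-),D)\to D(x)$ for every $x\in C$.
\end{proposition}
\begin{proof}
Put $D_I=D|_{\Span(C,I)}$. The right fibration $\pi$ identifies the slices of $H$ with those of $C$. So $H$ inherits a topology, for which $D_I^!$ is a sheaf. The topos of sheaves on $H$ is the slice of the topos of sheaves on $C$ over the sheafification of $BK_I$. Hence $\pi^*$ is an equivalence on sheaves, and $D_I^!\simeq\pi^*(D|_{C^\op})$.

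By Theorem~\ref{thm:one}, $D_I$ extends to $\bT_I$. Since $D(x\times BK_I)\simeq D(x)$, Proposition~\ref{prop:hom} and \eqref{eq:restrict} show that evaluation $\Hom(\bS_I(x,-),D)\to D(x)$ is an equivalence. Dually, evaluation $RD\to D$ is an equivalence. Now apply \eqref{eq:compose}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
$(1)\Rightarrow(2)$. By Lemma~\ref{lem:rigid} and its dual, every functor $j^*Y$ is prim and suave. First let $\bV=\bCat$. Then $j^*$ has a right adjoint $2$-functor given by $j_*D(x)=\Hom(j^*\bS(x,-),D)$, with evaluation as counit. By Proposition~\ref{prop:free} for the trivial topology, the counit $j^*j_*D\to D$ is an equivalence whenever $D$ is prim and suave. This identifies the essential image. Taking $D=j^*Y$ and using a triangle identity, we see that $j^*$ inverts the unit $Y\to j_*j^*Y$. Since $j$ is essentially surjective, the unit is an equivalence. Thus $j^*$ is fully faithful.

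For general $\bV$, use the Yoneda embedding $\bV\subset\Fun(\bV^\op,\bCat)$, in a suitable universe. Full faithfulness follows from the previous case. If $D$ is prim and suave, so is each $\bV(v,D(-))$. Hence $D$ extends to a functor $\bS\to\Fun(\bV^\op,\bCat)$, and this lands in $\bV$ because $j$ is essentially surjective.

$(2)\Rightarrow(3)$ is immediate.

$(3)\Rightarrow(1)$. By duality it suffices to treat $K_I$. Applying (3) with targets $\bCat$ and $\Fun([1],\bCat)$ shows that $j^*$ induces monomorphisms on mapping spaces. So for every $Y\colon\bS\to\bCat$, with $D=j^*Y$, the map $Y(x)^\simeq\to\Hom(\bS(x,-),D)^\simeq$ is a monomorphism. Under \eqref{eq:compose} it factors as
\[
Y(x)^\simeq\to\Hom(\bS_I(x,-),D)^\simeq\to\Hom(\bS_I(x,-),RD)^\simeq.
\]
The second arrow is induced by the map $D\to RD$ given by the functoriality of $Y$ on $\bS^P$, and evaluation is a retraction of that map. The first arrow is thus a retract of the composite, so it is a monomorphism. By \eqref{eq:restrict} and Proposition~\ref{prop:hom}, this says that
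\[
Y(x)^\simeq\to Y(x\times BK_I)^\simeq
\]
is a monomorphism.

Every $F\in\PSh(C)$ is a subpresheaf of $Y^\simeq|_{C^\op}$ for some $Y$. To see this, choose a small full subcategory $C'\subset\PSh(C)$ that contains $C$ and $F$ and is closed under pullbacks. The morphisms representable in $E$, $P$ and $I$ make it a quadruple, with $2$-category $\bS'$. Take $Y=\bS'(F,-)|_\bS$. Then $F(y)$ is the union of those components of $Y(y)^\simeq$ that consist of spans $F\leftarrow u\to y$ with invertible right leg.

It follows that $F(x)\to\Map(x\times BK_I,F)$ is a monomorphism for all $F$ and $x$. Passing to the limit over $x$, so is $\Map(*,F)\to\Map(BK_I,F)$. Therefore $*\sqcup_{BK_I}*\simeq*$ in $\PSh(C)$, and each $BK_I(x)$ is acyclic. An acyclic connected $H$-space is contractible, so $K_I(x)\simeq0$.
\end{proof}

\begin{corollary}\label{cor:DK}
Suppose that $E=P\circ I$, that the morphisms of $P\cap I$ are truncated, and that $K_P$ and $K_I$ vanish. Then restriction to $C^\op$ identifies the prim and suave functors $\Span(C,E)\to\bV$ with the $(I,P)$-biadjointable functors of \cite{CLL}.
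\end{corollary}
\begin{proof}
Both are equivalent to $\Fun(\bS,\bV)$, by Theorem~\ref{A} and by \cite[Theorem A]{CLL}.
\end{proof}

\begin{remark}\label{rem:local}
Proposition~\ref{prop:free} applies whenever the morphisms of $P$ and $I$ are truncated locally on their targets. Indeed, let $I'\subset I$ consist of the truncated morphisms. For each $n$, the presheaf $S_n$ of $I'$ is a subpresheaf of that of $I$, and the inclusion is locally surjective. So $BK_I$ has the same sheafification as $BK_{I'}\simeq*$. This gives the freeness assertion of \cite[Theorem C]{CKN}, formulated for sheaves on a span category rather than for internal monoidal categories, with no uniform bound on the truncation level.
\end{remark}

\subsection{Lax symmetric monoidal extensions}

Assume that $C$ has finite products. Let $\wt C^\op\to\Fin_*$ be the cocartesian fibration of the symmetric monoidal category $C^\op$. Let $\wt I\subset\wt C$ consist of the morphisms over bijections with all components in $I$. This class is left cancellable and stable under base change. By \cite[Theorem 5.10]{CLL}, there are compatible equivalences over $\Fin_*$
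\[
\Span(\wt C,\wt I)\simeq\Span(C,I)^\otimes,\qquad\SpanTwo(\wt C,\wt I)_{\wt I}\simeq\bT_I^\otimes.
\]

\begin{lemma}\label{lem:tensor}
A lax symmetric monoidal functor $D\colon\Span(C,I)\to\bV$ is $I$-suave if and only if $D^\otimes\colon\Span(\wt C,\wt I)\to\bV^\otimes$ is $\wt I$-suave.
\end{lemma}
\begin{proof}
One direction is restriction to the fibre over $\langle1\rangle$. Suppose that $D$ is suave. Over $\langle m\rangle$, the functor $D^\otimes$ is the $I^m$-suave functor $D^m$. This gives the right adjoints, and the base change condition along fibrewise morphisms. Since mates compose, it remains to treat cocartesian morphisms of $\wt C^\op$ over a map $\phi\colon\langle m\rangle\to\langle n\rangle$. Their images form a natural transformation $D^m\to D^n\circ\phi_!$ of functors $\Span(C^m,I^m)\to\bV^\otimes$. Both functors are $I^m$-suave, so Lemma~\ref{lem:automatic} applies.
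\end{proof}

\begin{theorem}\label{thm:twists}
Let $D_0\colon C^\op\to\bV$ be lax symmetric monoidal, with $D_0^\otimes$ left adjointable for $\wt I$. There is an equivalence $D\mapsto\omega_D$ from the space of $I$-suave lax symmetric monoidal extensions of $D_0$ to $\Span(C,I)$ to the space $\Map(K_I,\pic_{D_0})$. It satisfies $\omega_D[X]\simeq s^*r^!1$ for $X=(s,r)$. The lax symmetric monoidal extensions of $D_0$ to $\bT_I$ form a contractible space, whose image under restriction is the zero map.
\end{theorem}

For $\bV=\bCat$, the hypothesis says that the functors $i^*$ have left adjoints satisfying base change and the projection formula.

\begin{proof}
Let $\wt H$ be the exchange category of $(\wt C,\wt I)$. A retractive object over $(x_1,\dots,x_n)$ is a tuple of retractive objects, so
\[
BK_{\wt I}(x_1,\dots,x_n)\simeq\prod_kBK_I(x_k).
\]
This functor on $\wt C^\op$ encodes the commutative monoid structure of $BK_I$ given by products. By Theorem~\ref{thm:exchange}, the composite $\wt H^\op\to\wt C^\op\to\Fin_*$ is therefore a symmetric monoidal structure on $H^\op$, for which $\pi$ and $\iota$ are symmetric monoidal.

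Apply Theorem~\ref{thm:one} to $(\wt C,\wt I)$ with the targets $\bV^\otimes$ and $\Fin_*$, and pass to fibres. Preservation of inert morphisms can be checked on $\wt C^\op$. Using Lemma~\ref{lem:tensor}, we find that the suave lax symmetric monoidal extensions of $D_0$ to $\Span(C,I)$ correspond to all lax symmetric monoidal extensions of $D_0$ along $\iota\colon C^\op\to H^\op$. By (F2), the extension to $\bT_I$ is unique, and its restriction corresponds to $D_0\circ\pi$.

The functor $\iota$ is affine. Indeed, $\Gamma H^\op=\Map_H(\iota(-),*)$ is the presheaf of commutative monoids $\Omega BK_I=K_I$. The canonical map
\[
K_I(y)\times\Map_C(y,x)\to\Map_H(y,x)
\]
lies over $\Map_C(y,x)$. On fibres it is the self-map of $\Omega BK_I(y)$ that adds the constant loop, so it is an equivalence.

By Lemma~\ref{lem:affine}, the extensions along $\iota$ are the maps $K_I\to\bV(1,D_0(-))^\simeq$ of presheaves of commutative monoids. Since $K_I$ is grouplike, these are the maps $K_I\to\pic_{D_0}$. The class $[X]$ is sent to $D^!(\theta_X)(1)=s^*r^!1$. For the extension $D_0\circ\pi$, the map factors through $\Gamma C^\op\simeq*$, so it is zero.
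\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
An extendable functor is prim and suave by Lemma~\ref{lem:rigid} and its dual. Suppose that $D$ is prim and suave, and put $D_0=D|_{C^\op}$. By Lemmas~\ref{lem:tensor} and~\ref{lem:spaces}, Theorem~\ref{thm:twists} applies to $D_0$. It associates to $D|_{\Span(C,I)}$ a map $\omega_I\colon K_I\to\pic_D$. It also identifies $\Ext^\otimes(D|_{\Span(C,I)},\bT_I)$ with the fibre of
\[
\{0\}\to\Map(K_I,\pic_D)
\]
over $\omega_I$, which is the space of nullhomotopies of $\omega_I$.

Replacing $\bV$ by $\bV^\co$ does not change $\pic_D$. Dually we therefore get $\omega_P\colon K_P\to\pic_D$, whose nullhomotopies are the extensions of $D|_{\Span(C,P)}$ to $\bT^P$. Put $\omega_D=(\omega_P,\omega_I)$ and apply Theorem~\ref{C}.
\end{proof}

\begin{corollary}\label{cor:lax}
If $K_P$ and $K_I$ vanish, then $\Fun^{\mathrm{lax}\text{-}\otimes}(\bS,\bV)\to\Fun^{\mathrm{lax}\text{-}\otimes}(\bS_0,\bV)$ is an equivalence onto the full subcategory of $P$-prim and $I$-suave functors.
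\end{corollary}
\begin{proof}
Apply Theorem~\ref{B} with target $\Fun(\bJ,\bV)$ for every $\bJ$, and use Lemma~\ref{lem:automatic}.
\end{proof}

\begin{example}\label{ex:failure}
As in \cite[Example 4.1]{DK}, let $C$ be the opposite of the category of finite spaces. Take $E=I=C$, and let $P$ consist of the equivalences. The relative Euler characteristic $\chi(X)-\chi(x)$ is additive and invariant under cobase change. It defines a nonzero map $\chi$ from $K_I$ to the constant presheaf $\bZ$.

Let $D_0$ be constant with value the discrete symmetric monoidal category $\bZ$. Theorem~\ref{thm:twists} gives a suave formalism $D$ with $\omega_D=\chi$. By Theorem~\ref{B}, it has no lax symmetric monoidal extension along $j$.

Now let $D$ be the constant formalism with value $B\bZ$. It has the constant extension, so its space of lax symmetric monoidal extensions is $\Omega\Map(K_I,\Sigma\bZ)\simeq\Map(K_I,\bZ)$. This is an infinite discrete set, since it contains all multiples of $\chi$.
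\end{example}

\end{document}
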